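# Localised O6-Planes in Type IIA Flux Vacua to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supersymmetric AdS₄ vacua of DeWolfe et al. solve massive IIA supergravity exactly when the O6 charge is smeared. The effect of localising the charge is known at first order in the inverse four-form flux, and at second order on a toroidal orbifold. We solve the localised problem to all orders, on every smooth Calabi–Yau orientifold that admits the smeared solution. In suitable variables the equations are polynomial and no order is more singular than the first. The sources can therefore be kept as delta functions, with no regulator and no counterterms. The expansion remains valid through the nonlinear core of the O6-plane, and the fluxes fix the geometric moduli at every order.

## 1 Introduction

Massive Type IIA theory on a Calabi–Yau orientifold has supersymmetric AdS₄ vacua in which fluxes fix all the geometric moduli classically [1]. The four-form flux $N$ is not bounded by any tadpole. As it grows, the volume becomes large, the coupling becomes weak, and the AdS radius separates from the size of the internal space. These vacua were found in four dimensions, and their ten-dimensional status has been debated since.

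Acharya, Benini and Valandro [2] showed that the vacua are exact ten-dimensional solutions if the O6 charge is spread uniformly. For localised planes they derived conditions for a half-flat $SU(3)$ structure, which they did not solve. Those conditions make $H$ exact, and so would require a change of topology.

It is now understood that localisation calls for an $SU(3)\times SU(3)$ structure [3, 4]. The first correction in $1/N$ was found by Junghans [5] and by Marchesano, Palti, Quirant and Tomasiello [4]. Emelin [6] derived integral constraints at second order, where terms such as $\delta(r)/r^3$ appear. Aikot and Wrase [7] constructed the second-order fields on $T^6/(\mathbb Z_2\times\mathbb Z_2)$ with a heat-kernel regulator, and checked the supersymmetry conditions accessible at that order. In the usual variables the $k$-th correction grows like $r^{-k}$ at distance $r$ from a plane, and the expansion fails at a distance of order $g_s$.

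This leaves three questions. Is there an obstruction at some higher order? Does a delta-function source determine the higher orders at all? What happens in the region where the backreaction is of order one?

We answer them for every smooth Calabi–Yau orientifold that carries the smeared solution.

1. The supersymmetry equations and Bianchi identities have a solution to all orders in $1/N$ with delta-function sources. It is unique after gauge fixing. D6-branes on disjoint special Lagrangian cycles can be included in the existence statement (Theorem 1).
2. The expansion is uniform through the core of each O6-plane. There the geometry approaches that of the flat O6-plane, including its singular surface (Theorem 2).
3. The four-form flux fixes the Kähler moduli, the dilaton and the cosmological constant to all orders (Theorem 3).

These are statements about an asymptotic series in two-derivative supergravity. We do not prove convergence, and we do not include string corrections. The singular orbifolds with intersecting planes treated in [7] are not covered. On a smooth manifold the planes never intersect.

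The method is to write the equations in terms of Hitchin's quartic invariant [8]. For Minkowski vacua with $SU(3)$ structure, the resulting equation for a closed primitive three-form is that of Tseng and Yau [9], which also underlies the Type IIA flow [10]. The new ingredients are its extension to the massive AdS case and a power counting which shows that the singularities do not get worse with the order.

Section 2 puts the supersymmetry equations in polynomial form. Section 3 adds the orientifold planes and constructs the solution. Section 4 treats moduli stabilisation. The appendices contain the Bianchi identities, a comparison with [7], and the $SU(3)$ structure computations.

## 2 Massive Type IIA on AdS₄ in Polynomial Form

We take the string-frame metric $e^{2A}ds^2_{AdS_4}+ds^2_X$, with cosmological constant $-3\mu^2$. Supersymmetry is equivalent to the existence of compatible pure spinors $\Phi_\pm$ of equal norm, defining a positive metric, such that [11, 3]

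$$
d_H\Phi_+=-2\mu e^{-A}\,\mathrm{Re}\,\Phi_-,\qquad
F=\mathcal J_+\cdot d_H\big(e^{-3A}\,\mathrm{Im}\,\Phi_-\big)+5\mu e^{-4A}\,\mathrm{Re}\,\Phi_+ . \tag{2.1}
$$

Here $d_H=d-H\wedge$, and $F$ is the sum of the internal RR fluxes. The pair $\Phi_\pm$ determines algebraically the metric, the dilaton and a two-form $b$. The physical fluxes are $H+db$ and $e^bF$. Away from sources, (2.1) together with $dH=0$ and $d_HF=0$ implies all the equations of motion [12].

The vacua of [1] lie on the branch with no Freund–Rubin flux [4], on which

$$
\Phi_+=\rho\,e^{-iJ},\qquad \mathcal J_+=J\wedge-\Lambda .
$$

The function $\rho$ is positive, and $\Lambda$ is contraction with $J^{-1}$, normalised by $\Lambda J=3$. The imaginary part of the first equation in (2.1) says that

$$
\omega\equiv\rho J\ \text{ is closed},\qquad H\wedge\omega=0 .
$$

So $\omega$ is symplectic and $H$ is primitive. The real part gives

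$$
P\equiv e^{-A}\mathrm{Re}\,\Phi_-=a\wedge\big(1+\tfrac12J^2\big)+\chi,\qquad a=-\frac{d\rho}{2\mu},\qquad \chi=\frac{\rho H}{2\mu}. \tag{2.2}
$$

We now express the remaining fields through $P$. The Mukai pairing of odd forms is
$$\langle P,T\rangle=P_1\wedge T_5-P_3\wedge T_3+P_5\wedge T_1 .$$
Let $\mathcal Q(P)$ be the $Spin(6,6)$-invariant quartic of [8], which takes values in the square of the bundle of six-forms. We normalise it by $\mathcal Q(\mathrm{Re}\,\Omega)=(J^3/6)^2$ for an $SU(3)$ structure $(J,\Omega)$. With $\nu=\rho^2J^3/6$, define a function $q$ and an odd form $T$ by

$$
\mathcal Q(P)=q\,\nu^2,\qquad \delta\mathcal Q=-\langle\delta P,T\rangle\,\nu . \tag{2.3}
$$

Thus $q$ is quartic in $P$, $T$ is cubic in $P$, and $\langle P,T\rangle=-4q\nu$. Hitchin showed that $P+iq^{-1/2}T$ is pure wherever $q>0$. There we set

$$
e^{-4A}=q,\qquad \Phi_-=e^AP+ie^{3A}T . \tag{2.4}
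$$

This choice of $A$ is precisely the condition that $\Phi_+$ and $\Phi_-$ have equal norm.

The operator $\mathcal J_+$ belongs to the Lie algebra of $Spin(6,6)$ and annihilates $P$. By equivariance it also annihilates $T$, which is the compatibility condition for $\Phi_\pm$. It follows that

$$
T=\xi\wedge\big(1+\tfrac12J^2\big)+\psi,\qquad \psi\wedge J=0 .
$$

The signature of the metric is constant on each component of $\{q>0\}$, so positivity needs to be checked at only one point of a component.

The second equation in (2.1) now defines the fluxes. In Appendix A we obtain

$$
F_0=5\mu\rho q-\Lambda d\xi,\qquad F_2=-\Lambda_\omega\, d(\rho\psi),\qquad
F_4=J\wedge d\xi+\big(\tfrac12F_0-\mu\rho q\big)J^2,\qquad F_6=0, \tag{2.5}
$$

where $\Lambda_\omega$ is contraction with $\omega^{-1}$. The formulas for $F_0$, $F_4$ and $F_6$ agree with [4]. We also prove there the identities

$$
dF_4-H\wedge F_2=\tfrac12\,dF_0\wedge J^2,\qquad
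H\wedge dF_2=\rho^{-1}dF_0\wedge d\rho\wedge J^2 . \tag{2.6}
$$

They hold for every $\rho>0$ and every closed primitive $H$. The first makes the Bianchi identity for $F_4$ redundant, as was shown in [3] for the other branch. The second will remove the obstructions in perturbation theory.

We are left with two unknowns, $\rho$ and $H$, and two equations, the Bianchi identities for $F_0$ and $F_2$. These are polynomial in $H$, $\rho^{\pm1}$ and their derivatives. In particular they make sense where $q\le0$, although there is no Riemannian metric there.

## 3 Localised Orientifolds

Let $(X,J_0,\Omega_0)$ be a compact connected Calabi–Yau threefold with its Ricci-flat metric, of unit volume. Let $\sigma$ be an isometric involution with $\sigma^*J_0=-J_0$ and $\sigma^*\Omega_0=-\bar\Omega_0$. The O6-planes wrap the components of its fixed locus. These are disjoint smooth submanifolds on which $J_0$ and $\mathrm{Re}\,\Omega_0$ vanish.

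We also allow D6-branes on further closed embedded special Lagrangians of the same phase. We assume that all the cycles $\Sigma_i$ are disjoint and that the configuration is $\sigma$-invariant, and we write $\Sigma$ for their union. The current $\delta_i$ of $\Sigma_i$ is oriented so that $\int\delta_i\wedge\mathrm{Im}\,\Omega_0=\mathrm{Vol}\,\Sigma_i$. The equations to be solved are

$$
F_0=m,\qquad dF_2=mH-\sum_iQ_i\,\delta_i , \tag{3.1}
$$

with $Q_i>0$ for an O6-plane and $Q_i<0$ for a D6-brane. We treat the branes only as supergravity sources, and do not discuss quantisation of their worldvolume flux.

Our one assumption on the fluxes is the condition for the smeared solution of [2] to exist:

$$
[H]=h\,[\mathrm{Re}\,\Omega_0],\qquad m[H]=\sum_iQ_i[\delta_i]. \tag{3.2}
$$

We take $m,h>0$ and write $j=(mh)^{-1}\sum_iQ_i\delta_i$. Then $\mathrm{Re}\,\Omega_0-j$ is exact.

### 3.1 The Large Flux Equations

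Introduce a length $L$ and constants $\rho_0,\kappa$ through

$$
\omega=\rho_0L^2J_0,\quad \rho=\rho_0\hat\rho,\quad H=h\hat H,\quad h=2\mu L^3,\quad m=5\kappa\mu\rho_0 .
$$

We require $\hat\rho$ to have mean one. The relation between $h$ and $\mu$ fixes the freedom to shift $A$ by a constant. The expansion parameter is

$$
\lambda=t^2=\frac{h^2}{4L^4},\qquad t=\mu L ,
$$

and we write $\hat\rho=1+\lambda u$ and $\hat J=J_0/\hat\rho$. The degree $p$ parts of $P$ and $T$ are $\rho_0L^p$ times those of

$$
\hat P=\hat a\wedge\big(1+\tfrac12\hat J^2\big)+\hat\rho\hat H,\qquad \hat a=-\tfrac t2\,du,
$$

and of the corresponding $\hat T$. We have $F_2=\rho_0L\hat F_2$ with $\hat F_2=-\Lambda_0d(\hat\rho\hat\psi)$, where $\Lambda_0$ is contraction with $J_0^{-1}$. Equations (3.1) become

$$
\mathcal E\equiv d\hat F_2-10\kappa\lambda\,(\hat H-j)=0,\qquad
\mathcal F\equiv5q-t^{-1}\Lambda_0d\hat\xi-5\kappa/\hat\rho=0 . \tag{3.3}
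$$

Away from $\Sigma$, the second identity in (2.6) reads

$$
2\hat H\wedge\mathcal E=\hat\rho^{-3}\,d(\hat\rho\mathcal F)\wedge d\hat\rho\wedge J_0^2 . \tag{3.4}
$$

The quantities $q$ and $\hat\psi$ are even in $\hat a$, while $\hat\xi$ is odd (Appendix A). So only integer powers of $\lambda$ occur, and we look for formal series

$$
\hat H=\mathrm{Re}\,\Omega_0+\sum_{k\ge1}\lambda^kH_k,\qquad u=\sum_{k\ge1}\lambda^ku_k,\qquad \kappa=1+\sum_{k\ge1}\lambda^k\kappa_k . \tag{3.5}
$$

At order zero (3.3) holds, and the fields are those of the smeared solution. The orientifold projection requires $\hat H$ to be odd under $\sigma$ and $u$ to be even. Then $\mathcal E$ is odd and $\mathcal F$ is even.

### 3.2 Power Counting near the Sources

By Weinstein's theorem we may identify a neighbourhood of $\Sigma$ with a neighbourhood of the zero section of $T^*\Sigma$, compatibly with $\sigma$. In cotangent coordinates $J_0=\sum dx^i\wedge dy^i$ and $\Sigma=\{y=0\}$. Near the fixed locus, $\sigma(x,y)=(x,-y)$. Let $r$ be the distance from $\Sigma$. Let $\vartheta$ be a smooth three-form on $X$ which equals the unit conormal volume form along $\Sigma$.

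A function that is smooth off $\Sigma$ has *weight* $s$ if, for all multi-indices $\alpha,\beta$ and all $\epsilon>0$,

$$
|\partial_x^\alpha\partial_y^\beta f|\le C_{\alpha\beta\epsilon}\,r^{\,s-|\beta|-\epsilon}.
$$

Weights add under multiplication. The $\epsilon$ leaves room for logarithms.

We also need the corresponding distributions. Let $\mathcal C^s$ consist of the distributions that are smooth off $\Sigma$ and locally of the form $\int e^{iy\cdot\eta}p(x,\eta)\,d^3\eta$, where $p$ is a symbol of order $-3-s+\epsilon$ for every $\epsilon>0$. A form belongs to $\mathcal C^s$ if its coefficients do. We use the following standard properties of these conormal distributions [13].

- **(C1)** A pseudodifferential operator of order $n$ maps $\mathcal C^s$ to $\mathcal C^{s-n}$. The derivatives $\partial_x$ preserve $\mathcal C^s$. Multiplication by a smooth function vanishing on $\Sigma$ maps $\mathcal C^s$ to $\mathcal C^{s+1}$.
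- **(C2)** For $s=0,-1,-2$, $\mathcal C^s$ is the space of locally integrable functions of weight $s$. Elements of $\mathcal C^1$ are continuous. The delta function on $\Sigma$ lies in $\mathcal C^{-3}$.

Let $\Delta=dd^\dagger+d^\dagger d$ be the Calabi–Yau Laplacian and $G$ its Green operator. Since $G$ has order $-2$ and scalar principal symbol, $G(f\vartheta)$ differs from $(Gf)\vartheta$ by an operator of order $-3$ applied to $f$. Hence

$$
G:\ \mathcal C^{-3}\vartheta+\mathcal C^{-2}\ \longrightarrow\ \mathcal C^{-1}\vartheta+\mathcal C^{0}. \tag{3.6}
$$

A form in the space on the right has a $dy^{123}$ coefficient of weight $-1$. All its other coefficients have weight $0$.

**Lemma 1.** *Let $K\in\mathcal C^{-1}\vartheta+\mathcal C^0$ be closed, and let $c$ be its $dx^{123}$ coefficient. Then $c$ has a smooth limit $c(x,0)$ on $\Sigma$, and $c-c(x,0)$ has weight $1$. The three-form $K|_\Sigma\equiv c(x,0)\,dx^{123}$ vanishes on the fixed locus if $K$ is odd. It integrates to zero on each $\Sigma_i$ if $K$ is exact.*

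*Proof.* The $dy^i\wedge dx^{123}$ component of $dK=0$ expresses $\partial c/\partial y^i$ through $x$-derivatives of coefficients of weight $0$. So $\partial_yc$ has weight $0$, and integration in $y$ gives the first claim. If $K$ is odd, then $c$ is odd in $y$ near the fixed locus.

For the last claim, choose a nowhere vanishing one-form $\eta$ on the three-manifold $\Sigma_i$. The graph $y=s\eta(x)$ is a cycle that avoids $\Sigma$, so an exact $K$ integrates to zero on it. As $s\to0$, the pull-back of $K$ to the graph tends to $K|_\Sigma$. ∎

We call a closed primitive three-form $K$ *admissible* if $K\in\mathcal C^{-1}\vartheta+\mathcal C^0$ and $K|_\Sigma=0$. The form $\mathrm{Re}\,\Omega_0$ is admissible because $\Sigma$ is special Lagrangian.

One would expect a quartic expression in a field of size $1/r$ to be of size $1/r^4$. The next lemma shows that this does not happen.

**Lemma 2.** *Suppose that the $H_k$ are admissible and that $u_k\in\mathcal C^1$. Then, at every order in $\lambda$, the coefficients of $q$ and $\hat T$ lie in $\mathcal C^{-1}$, and*

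$$
\mathcal F\in\mathcal C^{-1},\qquad \mathcal E\in\mathcal C^{-3}\vartheta+\mathcal C^{-2}.
$$

*Proof.* Give each basis form a *grade*, the number of $dy$'s minus the number of $dx$'s. By hypothesis, the coefficients of $\hat P$ have the following weights.

| grade | $3$ | $1$ | $-1$ | $-3$ |
|---|---|---|---|---|
| weight | $-1$ | $0$ | $0$ | $1$ |

The linear map $(x,y)\to(s^{-1}x,sy)$ has determinant one, so it preserves $\mathcal Q$. Therefore every monomial in $q$ has total grade $0$. Likewise, a component of $\hat T$ of grade $g$ is a sum of cubic monomials of total grade $g$, where $|g|\le3$. Powers of $\hat\rho$ have weight $0$ and play no role.

A monomial with $n_\pm$ factors of grade $\pm3$ has weight $n_--n_+$. If $n_+-n_-\ge2$, its total grade is at least $4$ in the quartic case and at least $5$ in the cubic case. Both are excluded. If $n_+-n_-=1$, a cubic monomial has grade at least $1$. We conclude that

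- $q$ and the components of $\hat T$ of positive grade lie in $\mathcal C^{-1}$;
- the components of $\hat T$ of negative grade lie in $\mathcal C^0$.

Now
$$\Lambda_0d\hat\xi=\sum_i\big(\partial_{x^i}\hat\xi_{y^i}-\partial_{y^i}\hat\xi_{x^i}\big).$$
The $y$-derivative acts only on components of negative grade. By (C1), $\mathcal F\in\mathcal C^{-1}$.

In $d\Lambda_0d(\hat\rho\hat\psi)$, a term can lie outside $\mathcal C^{-2}$ only if two $y$-derivatives act on a component of positive grade. Each operator $dy^i\wedge\partial_{y^i}$ raises the grade by one, and $\Lambda_0$ preserves it. Such a term therefore has grade at least $3$, so it is a multiple of $dy^{123}$, with coefficient in $\mathcal C^{-3}$. Finally $j\in\mathcal C^{-3}\vartheta$ and $\hat H\in\mathcal C^{-1}$. ∎

Every nonlinear term in (3.3) is thus an integrable function or a derivative of one. The equations have a unique meaning as equations between currents on $X$.

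### 3.3 The Localised Solution

The linearisation of $\hat\psi$ with respect to $\hat H$ at the Calabi–Yau point is an algebraic operator $D$. We need two facts from Appendix C. First, if a closed primitive current $K$ satisfies $K\wedge\mathrm{Re}\,\Omega_0=0$, then

$$
-\Lambda_0d(DK)=d^\dagger K,\qquad\text{so}\qquad -d\Lambda_0d(DK)=\Delta K . \tag{3.7}
$$

Second, the linearisation of $t^{-1}\Lambda_0d\hat\xi$ with respect to $u$ is $\frac12\Delta u$.

**Theorem 1.** *Assume (3.2). There are series (3.5) that solve (3.3), as equations between currents on $X$, at every order in $\lambda$. Each $H_k$ is exact, odd and admissible. Each $u_k\in\mathcal C^1$ is even and has mean zero. If $\Sigma$ is the fixed locus of $\sigma$, exactly one such solution satisfies the gauge condition $H_k\wedge\mathrm{Re}\,\Omega_0=0$ for all $k$.*

The gauge condition removes the freedom to act with Hamiltonian diffeomorphisms of $J_0$.

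*Proof.* Suppose that the coefficients of order less than $k$ have been found. Setting the others to zero gives

$$
\mathcal E=-\lambda^kS+O(\lambda^{k+1}),\qquad \mathcal F=O(\lambda^k).
$$

The new unknowns $u_k$ and $\kappa_k$ do not enter $\mathcal E$ at order $k$. So we must solve

$$
-d\Lambda_0d(DH_k)=S . \tag{3.8}
$$

The current $S$ is odd, and by Lemma 2 it lies in $\mathcal C^{-3}\vartheta+\mathcal C^{-2}$. It has three further properties.

*It is exact.* This holds for $d\hat F_2$, for $\mathrm{Re}\,\Omega_0-j$, and for the lower $H_l$.

*It is primitive.* Since $\hat\psi$ is primitive, $J_0\wedge\hat F_2=-d(\hat\rho\hat\psi)$, and hence $J_0\wedge d\hat F_2=0$. The form $\hat H$ is primitive. So is $j$, because $\Sigma$ is Lagrangian.

*It satisfies $S\wedge\mathrm{Re}\,\Omega_0=0$.* The right side of (3.4) is $O(\lambda^{k+1})$, because $\mathcal F=O(\lambda^k)$ and $d\hat\rho=O(\lambda)$. This proves the claim away from $\Sigma$, and we must exclude a term supported on $\Sigma$. The smooth form $\vartheta\wedge\mathrm{Re}\,\Omega_0$ vanishes along $\Sigma$, since $\mathrm{Re}\,\Omega_0|_\Sigma=0$. By (C1), $S\wedge\mathrm{Re}\,\Omega_0\in\mathcal C^{-2}$. By (C2) it is an integrable function, so it vanishes on all of $X$.

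The Green operator commutes with $d$, with $\sigma^*$, and with multiplication by the parallel forms $J_0$ and $\mathrm{Re}\,\Omega_0$. Hence $K=GS$ is exact, odd and primitive, with $K\wedge\mathrm{Re}\,\Omega_0=0$ and $\Delta K=S$. By (3.7) it solves (3.8). By (3.6) it lies in $\mathcal C^{-1}\vartheta+\mathcal C^0$. Lemma 1 gives $K|_\Sigma=0$ on the O6-planes. If there are no other cycles, we set $H_k=K$.

On a D6 cycle, $K|_\Sigma$ need not vanish, but its integral does. Let $V_f$ be the Hamiltonian vector field of a smooth function $f$. The form $\mathcal L_{V_f}\mathrm{Re}\,\Omega_0$ is smooth, exact and primitive. It solves the homogeneous version of (3.8), because $D$ maps it to the closed form $\mathcal L_{V_f}\mathrm{Im}\,\Omega_0$. Its restriction to $\Sigma_i$ is $\pm\Delta_{\Sigma_i}(f|_{\Sigma_i})$ times the volume form [14]. We solve the Poisson equation on each D6 cycle, extend the solution to $X$, and take its odd part. This gives an $f$ for which

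$$
H_k=K+\mathcal L_{V_f}\mathrm{Re}\,\Omega_0
$$

is odd and admissible.

With $H_k$ included, $\mathcal F=\lambda^kf_k+O(\lambda^{k+1})$, where $f_k$ is even. By Lemma 2, $f_k\in\mathcal C^{-1}$. The remaining equation at this order is

$$
\tfrac12\Delta u_k+5\kappa_k=f_k .
$$

Its only solution with $u_k$ of mean zero is $\kappa_k=\frac15\int_Xf_k$ and $u_k=2Gf_k\in\mathcal C^1$. This completes the induction.

For uniqueness, suppose that two solutions in the stated gauge agree below order $k$. By (3.7) the difference of their $H_k$ is harmonic. It is also exact, so it vanishes. Then $u_k$ and $\kappa_k$ agree as well. ∎

By (2.6), the Bianchi identity for $F_4$ holds away from $\Sigma$. It has no source on $\Sigma$ either. Indeed, $F_4-d(J\wedge\xi)\in\mathcal C^{-1}$ by (2.5), so $dF_4\in\mathcal C^{-2}$. The product $H\wedge F_2$ also lies in $\mathcal C^{-2}$, since only the $dy\wedge dy$ components of $F_2$ can have weight below $-1$, and these do not multiply $dy^{123}$. Both sides of the identity are therefore integrable functions.

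Thus all the supersymmetry equations and Bianchi identities hold to all orders. By [12], so do the equations of motion away from $\Sigma$. In particular, no integral constraint of the kind found in [6] obstructs the expansion at any order.

### 3.4 The Core of the O6-Plane

The singularities $r^{-k}$ of the usual expansion arise from expanding functions such as $e^A=q^{-1/4}$. If we truncate (3.5) and do not expand these functions, the approximation remains good where $q-1$ is of order one. Define

$$
Z=1-\frac{r_i}{r},\qquad r_i=\frac{10\lambda Q_i}{4\pi mh},\qquad g_s=\rho_0^{-1}.
$$

In physical units, $Lr_i=g_sQ_i/4\pi\kappa$. Up to $\kappa=1+O(\lambda)$, this is the core radius of the same source in flat space.

**Theorem 2.** *Truncate (3.5) at any order $n\ge1$, and fix $c,\epsilon>0$. For small $\lambda$ the following hold.*

*(i) Everywhere on $X\setminus\Sigma$,*
$$
|\mathcal E|\le C\lambda^{n+1}r^{-3-\epsilon},\qquad |\mathcal F|\le C\lambda^{n+1}r^{-1-\epsilon},
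$$
*with the corresponding weighted bounds on derivatives.*

*(ii) Near $\Sigma_i$ and for $r\ge c\lambda$, we have $q=Z+O(\lambda^{1-\epsilon})$. Around each O6-plane, $q$ vanishes on a smooth $S^2$-bundle over $\Sigma_i$ located at $r=r_i(1+O(\lambda^{1-\epsilon}))$. In the part of $\{r\geq c\lambda\}$ outside these surfaces, (2.4) defines a Riemannian background that satisfies (2.1) exactly.*

*(iii) Where in addition $Z$ is bounded below by a positive constant,*
$$
e^A=Z^{-1/4},\qquad e^\phi=g_sZ^{-3/4},\qquad ds_X^2=L^2\big(Z^{-1/2}ds_\parallel^2+Z^{1/2}ds_\perp^2\big),
$$
*up to relative errors $O(\lambda^{1-\epsilon})$. Here $ds^2_\parallel+ds^2_\perp$ is the Calabi–Yau metric, split by parallel transport from $\Sigma_i$.*

*Proof.* The function $u$ is bounded, so $\hat\rho$ is uniformly close to $1$. The proof of Lemma 2 then applies to the truncated fields and to their $\lambda$-derivatives, uniformly in $\lambda$. The Taylor coefficients of $\mathcal E$ and $\mathcal F$ vanish through order $n$. Taylor's theorem gives (i).

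At first order $S=10(\mathrm{Re}\,\Omega_0-j)$. The principal symbol of $G$ then gives $\lambda H_1=-(r_i/r)\vartheta+\lambda\,\mathcal C^0$ near $\Sigma_i$. All higher terms together are $O(\lambda^2r^{-1-\epsilon})$. So for $r\ge c\lambda$,

$$
\hat P=\mathrm{Re}\,\Omega_0-\frac{r_i}{r}\,\vartheta+O(\lambda^{1-\epsilon}),\qquad \hat\rho=1+O(\lambda^2),
$$

and the same estimates hold after applying $r\partial_r$. In an adapted orthonormal frame, the leading term is

$$
Z\,dy^{123}-dy^1dx^2dx^3-dx^1dy^2dx^3-dx^1dx^2dy^3 .
$$

This is exactly $e^{-A}\mathrm{Re}\,\Omega$ for the flat solution ([3], Section 3), and it has $q=Z$.

Near $r=r_i>0$ we have $r\partial_rq=r_i/r+O(\lambda^{1-\epsilon})>0$. The implicit function theorem gives the surface in (ii). The region outside these surfaces is connected and has $q>0$. It contains points where the fields are close to the Calabi–Yau ones, so the metric is positive throughout it. Equations (2.1) hold there by the construction of Section 2.

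Finally, the metric and dilaton are smooth algebraic functions of $\Phi_\pm$ where $q>0$. This gives (iii). ∎

At the core, $r\sim\lambda$, the errors in (i) are $O(\lambda^{n-2-\epsilon})$. They can be made smaller than any given power of $\lambda$ by raising $n$.

Two consequences are worth recording. First, the warp factor diverges on the surface $q=0$, just as it does in flat space. The Romans mass does not smooth out this singularity at any order of the expansion. Such a smoothing was found numerically on the other branch in [3], and was left open for the present branch in [4]. Arguments against it were given in [15].

Second, $X$ and the nonzero class $[H]$ are the same at all orders. The change of topology found in [2] is a consequence of restricting to $SU(3)$ structures.

## 4 Moduli Stabilisation

From now on $\Sigma$ is the fixed locus of $\sigma$, and $h^{1,0}=h^{2,0}=0$. The complex structure of the reference Calabi–Yau is fixed by (3.2), as in [1, 2]. Theorem 1 shows that the corrections to it contain no free parameters. The only remaining parameter is the Kähler class

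$$
v=L^2[J_0]\in H^2_-(X),
$$

where the subscript is the parity under $\sigma$. The class $v$ determines $\mu=h/2L^3$ and $g_s=5\kappa\mu/m$. We first give examples, and then show in general that the four-form flux fixes $v$.

### 4.1 Examples

If $h^{2,1}=0$, then $H^3_-(X)$ is spanned by $\mathrm{Re}\,\Omega_0$. Condition (3.2) is then just the tadpole condition. This covers the resolutions of $T^6/\mathbb Z_3$ and $T^6/\mathbb Z_3^2$ with the involutions of [16], each of which has a single smooth O6-plane. The second is the resolved version of the model studied in [1, 2]. Here the exceptional cycles grow with the flux, like all the others.

An example with complex structure moduli is the free quotient of $T^6$ with point group $D_4$ studied in [17]. It has $h^{1,1}=h^{2,1}=2$ and three disjoint O6-planes, and (3.2) is solved explicitly there. The theorems of this paper apply to it without change.

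### 4.2 General Calabi–Yau with Fluxes

The four-form $F_4-F_2^2/2m$ is closed on $X\setminus\Sigma$ and even under $\sigma$. It is unchanged by $F\to e^bF$. Its class $\hat e$ is the shifted four-form flux that controls the volume in [1, 4].

Although the form is singular on $\Sigma$, its class is unambiguous. By the Thom isomorphism, $H^p(X,X\setminus\Sigma)\cong H^{p-3}(\Sigma)$. These groups are odd under $\sigma$, because $\sigma$ reverses the three normal directions. The long exact sequence of the pair then gives $H^4_+(X\setminus\Sigma)\cong H^4_+(X)$, with real coefficients.

**Theorem 3.** *Let $v_0\in H^2_-(X)$ be a Kähler class, and prescribe $\hat e=\frac{3m}{10}Nv_0^2$. There is a unique formal series*

$$
v=N^{1/2}\big(v_0+v_1N^{-1}+v_2N^{-2}+\cdots\big)
$$

*for which the solution of Theorem 1 carries this flux to all orders in $1/N$.*

*Proof.* From (2.5),

$$
F_4-\frac{F_2^2}{2m}=\frac{mL^4}{5\kappa}\left[\,t^{-1}\hat J\wedge d\hat\xi+\Big(\frac{5\kappa}2-\hat\rho q\Big)\hat J^2-\frac{\hat F_2^2}{10\kappa\lambda}\right].
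$$

Both $\hat\xi/t$ and $\hat F_2$ are $O(\lambda)$, so the bracket is $\frac32J_0^2+O(\lambda)$. Since $\lambda=h^2/4L^4$, we get

$$
\hat e=\frac{3m}{10}\Big(v^2+\sum_{l\ge1}c_l(v)\Big),
$$

where $c_l$ takes values in $H^4_+(X)$ and is homogeneous of degree $2-2l$.

The functions $c_l$ are smooth. To see this, note that the Ricci-flat metric depends smoothly on its Kähler class, while $\Omega_0$, $\Sigma$ and (3.2) do not depend on it. The Weinstein coordinates can be chosen smoothly in this class. The Green operator is a smooth family of pseudodifferential operators, because the dimension of the space of harmonic forms is constant. Each $c_l$ is built from finitely many products, derivatives and Green operators.

Writing $v=N^{1/2}\tilde v$, we must solve

$$
\tilde v^2+\sum_{l\ge1}N^{-l}c_l(\tilde v)=v_0^2 .
$$

At order $N^{-l}$, this gives $2v_0\wedge v_l$ in terms of the lower coefficients. By the hard Lefschetz theorem, $v_0\wedge:H^2_-\to H^4_+$ is an isomorphism. So each $v_l$ exists and is unique. ∎

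Flux quantisation only restricts $\hat e$ to a discrete set, and does not affect the argument. We obtain

$$
L\sim N^{1/4},\qquad g_s\sim N^{-3/4},\qquad \mu L\sim N^{-1/2},
$$

each multiplied by a uniquely determined series in $1/N$. The scalings of [1, 2], including the separation of scales, therefore survive localisation at every order. Shifts of $C_3$ that leave the field strengths and flux quanta unchanged remain flat directions, as in the smeared solution.

## A Fluxes and Bianchi Identities

**Algebraic identities.** The invariance of $\mathcal Q$ under $P\to e^bP$ gives $\langle b\wedge P,T\rangle=0$ for every two-form $b$. This says that $a\wedge\psi=\chi\wedge\xi$, or

$$
d\rho\wedge\psi=-\rho H\wedge\xi . \tag{A.1}
$$

Invariance under the generators $\theta\wedge\iota_V-\frac12\theta(V)$ of $GL(6)$ gives $\langle\theta\wedge\iota_VP,T\rangle=-2q\,\theta\wedge\iota_V\nu$ for every one-form $\theta$ and vector $V$. Removing $\theta$, we obtain

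$$
a(V)\,\xi\wedge J^2-\iota_V\chi\wedge\psi-a\wedge\iota_VJ\wedge J\wedge\xi=-2q\,\iota_V\nu . \tag{A.2}
$$

The relation $\langle P,T\rangle=-4q\nu$ reads

$$
\rho^{-1}d\rho\wedge\xi\wedge J^2+H\wedge\psi=\tfrac43\mu\rho q\,J^3 . \tag{A.3}
$$

Each monomial of $\mathcal Q$ has degree four and total form degree twelve. It therefore contains equally many factors of $P_1$ and $P_5$. So $q$ and $\psi$ are even in $a$, and $\xi$ is odd in $a$. If $J$ and $H$ are odd under $\sigma$ and $\rho$ is even, it follows that $q$ and $\psi$ are even under $\sigma$ and $\xi$ is odd.

**The fluxes.** We use $dJ=-\rho^{-1}d\rho\wedge J$, and $\beta\wedge J^2=\frac13(\Lambda\beta)J^3$ for two-forms $\beta$. With (A.1) and (A.3), the parts of $d_HT$ of degree two, four and six are

$$
d\xi,\qquad \rho^{-1}d(\rho\psi),\qquad \big(\tfrac16\Lambda d\xi-\tfrac43\mu\rho q\big)J^3 .
$$

The middle term is annihilated by $J\wedge$, because $\omega$ is closed and $\omega\wedge\psi=0$. We apply $J\wedge-\Lambda$, use $\Lambda J^3=3J^2$, and add $5\mu\rho q(1-\frac12J^2)$. This gives (2.5).

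A four-form $W$ with $\omega\wedge W=0$ equals $\omega\wedge\Lambda_\omega W$. Hence also

$$
\omega\wedge F_2=-d(\rho\psi). \tag{A.4}
$$

**The identities (2.6).** Vary $\rho$ by $s$ and $H$ by $\delta H$, keeping $\omega$ fixed. Then

$$
2\mu\,\delta P=-ds\wedge\big(1+\tfrac12J^2\big)+\rho^{-1}s\,d\rho\wedge J^2+sH+\rho\,\delta H .
$$

By (2.3), $\delta(q\nu)=-\langle\delta P,T\rangle+q\nu s/\rho$. Moving the derivative off $s$ and using (A.3), we find

$$
2\mu\,\delta(q\nu)=d(s\,\xi\wedge J^2)+\tfrac13F_0\,s\,J^3+\rho\,\delta H\wedge\psi . \tag{A.5}
$$

Now take the variation to be the Lie derivative along a local vector field $V$ for which $\theta=\iota_V\omega$ is closed. Then $s=V\rho$, $\delta H=d\iota_VH$ and $\delta(q\nu)=d(q\,\iota_V\nu)$. With (A.4), equation (A.5) becomes

$$
d\big[2\mu q\,\iota_V\nu-s\,\xi\wedge J^2-\rho\,\iota_VH\wedge\psi\big]=\tfrac13F_0\,sJ^3+\iota_VH\wedge\omega\wedge F_2 .
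$$

By (A.2) the bracket equals

$$
\theta\wedge\big(\rho^{-1}d\rho\wedge J\wedge\xi-\mu\rho qJ^2\big)=\theta\wedge\big(F_4-\tfrac12F_0J^2-d(J\wedge\xi)\big).
$$

On the right side, $\frac13sJ^3=\frac12\theta\wedge d(J^2)$ and $\iota_VH\wedge\omega=-\theta\wedge H$. These follow by contracting $V$ with $d\rho\wedge\omega^3=0$ and with $H\wedge\omega=0$. The terms containing $F_0\,d(J^2)$ cancel, and we are left with

$$
\theta\wedge\big(dF_4-H\wedge F_2-\tfrac12dF_0\wedge J^2\big)=0 .
$$

The value of $\theta$ at a point is arbitrary, so the first identity in (2.6) follows. The second is its exterior derivative.

## B Check at Second Order

This appendix is not needed for the proofs. Take O6-planes only, and let $w_k$ be the coefficient of $\mathrm{Re}\,\Omega_0$ in $H_k$. At first order,

$$
H_1=-10\,Gj,\qquad \hat F_2=\lambda\,d^\dagger H_1,\qquad q=1+4\lambda w_1,\qquad \kappa_1=0,\qquad u_1=40\,Gw_1 .
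$$

This has the same form as the first-order solution of [4].

At second order, keep the terms linear in $H_1$, which do not depend on whether the planes intersect. To this order $q\propto\hat\rho^6$ and $\hat\rho\hat\psi\propto\hat\rho^5$ at fixed $\hat H$. So

$$
\Delta H_2=5\,d\Lambda_0d(u_1\mathrm{Im}\,\Omega_0)+10H_1 .
$$

The $\mathrm{Re}\,\Omega_0$ component of $d\Lambda_0d(u\,\mathrm{Im}\,\Omega_0)$ is $-\frac12\Delta u$. Hence $w_2=-90\,Gw_1$, and the second-order term of $q$ is $4w_2+6u_1=-120\,Gw_1$.

We use $e^{-4A}=q$, and $e^{-\phi}=\rho e^{-3A}$, which holds to this order. In physical units the second-order corrections are then

$$
\delta_2A=30\mu^2\,\nabla^{-2}\delta_1A,\qquad \delta_2\phi=50\mu^2\,\nabla^{-2}\delta_1A .
$$

With $g_sF_0=5\mu$, both coefficients agree with the linear terms in equations (4.13) and (4.14) of [7]. Those were obtained from the equations of motion, without using supersymmetry.

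## C $SU(3)$ Structure Conventions and Linearisation

We use $J_0^3=\frac32\mathrm{Re}\,\Omega_0\wedge\mathrm{Im}\,\Omega_0=6\,\mathrm{vol}$. The Hodge star acts as $-i$ on $(3,0)$-forms and as $+i$ on primitive $(2,1)$-forms. For a primitive two-form $\gamma=\gamma'+\gamma''$, with $\gamma'$ of type $(1,1)$ and $\gamma''$ of type $(2,0)+(0,2)$, we have
$$*(J_0\wedge\gamma)=-\gamma'+\gamma''.$$

If a variation $\delta\Phi$ is tangent to the pure spinors at $\Omega_0$, then $\delta P=\mathrm{Re}\,\delta\Phi$ implies $\delta(q^{-1/2}T)=\mathrm{Im}\,\delta\Phi$. The tangent directions are the forms of types $(3,0)$, $(2,1)$, $(1,0)$ and $(3,2)$.

**The three-form equation.** A primitive $K$ with $K\wedge\mathrm{Re}\,\Omega_0=0$ can be written as $K=w\,\mathrm{Re}\,\Omega_0+\zeta+\bar\zeta$, with $\zeta$ primitive of type $(2,1)$. Under this variation $\delta q=4w$, and

$$
DK=3w\,\mathrm{Im}\,\Omega_0-*(\zeta+\bar\zeta)=4w\,\mathrm{Im}\,\Omega_0-*K .
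$$

Since $*K$ is primitive, $d{*K}=J_0\wedge\gamma$ with $\gamma$ primitive. Therefore $d^\dagger K=-{*d*}K=\gamma'-\gamma''$.

If $K$ is closed, the $(3,1)$ part of $dK=0$ gives $\partial\zeta=-\frac12\bar\partial w\wedge\Omega_0$. The $(3,1)$ part of $d{*K}$ is then

$$
-\tfrac i2\bar\partial w\wedge\Omega_0+i\partial\zeta=-i\bar\partial w\wedge\Omega_0 .
$$

This means that $\gamma''=2\Lambda_0(dw\wedge\mathrm{Im}\,\Omega_0)$. So

$$
\Lambda_0d(DK)=2\gamma''-\gamma=-d^\dagger K,
$$

which is (3.7). The computation is linear with parallel coefficients, so it holds for currents.

**The scalar equation.** For a real function $f$, the form $2\partial f\wedge(1+\frac12J_0^2)$ is tangent to the pure spinors. So $\hat a=df$ gives $\hat\xi=2\,\mathrm{Im}\,\partial f$ at linear order, and $\Lambda_0d\hat\xi=-\Delta f$. Setting $f=-tu/2$ gives $t^{-1}\Lambda_0d\hat\xi=\frac12\Delta u$.
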